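\documentclass[prd,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Braneworld bounces at all orders in the curvature:\\
an exact criterion, sum rules and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a spatially flat brane in Lovelock or quasi-topological gravity of arbitrary order $N$, with a spacelike or timelike extra dimension. For a timelike extra dimension and zero bulk mass, a negative-tension brane completes a nonsingular bounce if and only if an explicit cosine polynomial of degree $N-1$ is positive. The case $N=2$ is the Gauss--Bonnet condition of Maeda, Sahni and Shtanov. Every such bounce obeys two exact sum rules that contain none of the higher-curvature couplings. The first reads $\kappa_n^2\int(\rho+p)\,d\tau=2\pi$. As a consequence, the total energy density at the bounce is less than $\pi/\sqrt8\approx1.11$ times its value in Einstein gravity, and this constant is optimal. We also obtain optimal bounds on the Hubble rate at each order. For nonnegative couplings there is a finite critical bulk mass at which the bounce is lost, and we find it in closed form for the Gauss--Bonnet brane. For a spacelike extra dimension, nonnegative couplings and matter softer than radiation, phantom-like acceleration persists at every order and for every positive bulk mass.
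\end{abstract}

\maketitle

\section{Introduction}

In a braneworld the Friedmann equation is a junction condition, and at high density it need not resemble that of general relativity. In the Randall--Sundrum model \cite{RS}, $H^2$ acquires a term quadratic in the density. Shtanov and Sahni \cite{SS} observed that this term changes sign if the extra dimension is timelike, so that a contracting universe filled with ordinary matter bounces. The mechanism is still used in models of cyclic cosmology and gravitational collapse \cite{recent}. Since the bounce occurs at high curvature, one would like to know what remains of it when higher-curvature terms are added to the bulk action.

The first such term is the Gauss--Bonnet invariant, for which the brane equations were derived in \cite{GBjunction}. Maeda, Sahni and Shtanov \cite{MSS} treated both signatures and represented the evolution by a cubic curve in the $(H^2,(\rho+\sigma)^2)$ plane, where $\sigma$ is the brane tension. For a spacelike extra dimension they found phantom-like acceleration. For a timelike one they found that the bounce survives at small Gauss--Bonnet coupling, while at larger coupling a sudden singularity \cite{sudden} intervenes. When the bulk mass is nonzero their curve deforms with time, and they did not analyse the resulting possibilities.

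Later work has concentrated on a spacelike extra dimension. Maeda \cite{Maeda} studied bounces of the Gauss--Bonnet brane with nonzero bulk mass. The junction condition is now known at all orders in Lovelock and quasi-topological gravity \cite{CEGG,BCHM,BCHMV}, and Sueto, Yoshimoto and Cano \cite{SYC} used it to show that a regular bulk black hole produces an early de~Sitter phase on a positive-tension brane. To our knowledge, the timelike case has not been taken beyond \cite{MSS}.

In this paper we solve that case at all orders. We replace the cubic curve by the plane of the Hubble rate and the extrinsic curvature. In this plane a bounce is a half-turn about the origin, and the junction condition becomes an evolution law for an angle. This gives a necessary and sufficient condition for the bounce, two sum rules, and optimal bounds that hold for arbitrary couplings. The same picture allows us to include the bulk mass. The sum rules, the density bound and the critical mass appear to be new even for the Gauss--Bonnet brane.

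\section{Basic equations}

We consider the action
\begin{equation}
S=\frac{1}{2\kappa_n^2}\int d^nx\sqrt{|g|}\,\Bigl(R-2\Lambda+\sum_{j=2}^N\alpha_j{\cal Z}_j\Bigr),\qquad n\ge5,
\end{equation}
where ${\cal Z}_j$ is a Lovelock \cite{Lovelock} or quasi-topological \cite{QT,BCHM} density of order $j$ in the curvature. For the metrics used below, the couplings enter only through the characteristic function
\begin{equation}
\Upsilon(s)=\sum_{j=1}^Nc_js^j,\qquad c_1=1,
\end{equation}
where $c_j$ is a numerical multiple of $\alpha_j$. Lovelock gravity has $2N\le n-1$. Quasi-topological gravity provides every $c_j$ except $c_{n/2}$ in even dimensions \cite{BCHMV}, so all orders are available in five dimensions. When we call a bound optimal, all the $c_j$ are regarded as free.

\subsection{Bulk solution}

Let $ds^2=g_{AB}dx^Adx^B+r^2\delta_{ij}dx^idx^j$, where $g_{AB}$ is a two-dimensional metric, and put $\psi:=-\nabla^Ar\nabla_Ar/r^2$. The field equations give \cite{MWR,BCHM,BCHMV}
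\begin{equation}\label{field}
\nabla_A\bigl[r^{n-1}(\Upsilon(\psi)-\lambda)\bigr]
=\frac{2\kappa_n^2}{n-2}\,r^{n-2}\bigl(T_A{}^B-\delta_A^B\,T_C{}^C\bigr)\nabla_Br,
\qquad \lambda:=\frac{2\Lambda}{(n-1)(n-2)}.
\end{equation}
This is a local tensor equation, and its form does not depend on the signature of $g_{AB}$. The vacuum solution is \cite{BDW}
\begin{equation}\label{bulk}
ds^2=-h\,dt^2+\varepsilon\frac{dr^2}{h}+r^2\delta_{ij}dx^idx^j,\qquad
h=-\varepsilon r^2\psi,\qquad \Upsilon(\psi)=\lambda+\frac{m}{r^{n-1}}.
\end{equation}
Here $m$ is the bulk mass parameter, and the extra dimension is spacelike for $\varepsilon=1$ and timelike for $\varepsilon=-1$. A root $\psi$ belongs to the \emph{Einstein branch} if $\Upsilon'>0$ between $0$ and $\psi$.

\subsection{Friedmann equation on the brane}

The brane lies at $r=a(\tau)$ and is mirror symmetric. We write $H=\dot a/a$ and
\begin{equation}
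\varrho:=\nu(\rho+\sigma),\qquad \nu:=\frac{\kappa_n^2}{2(n-2)}.
\end{equation}
Let $y$ be the Gaussian normal coordinate and put $z:=-\varepsilon\,\partial_yr/r$, so that $\psi=H^2-\varepsilon z^2$ at the brane. With $T_\tau{}^\tau=-(\rho+\sigma)\delta(y)$, the singular part of the $y$ component of (\ref{field}) is
\begin{equation}
\Upsilon'(H^2-\varepsilon z^2)\,\partial_yz=2\varrho\,\delta(y).
\end{equation}
The left side is an exact differential in the jumping variable $z$, so it can be integrated without ambiguity \cite{BCHMV}. Letting $z$ jump from $-\beta$ to $\beta$, we obtain
\begin{equation}\label{friedmann}
H^2=\psi+\varepsilon\beta^2,\qquad
\varrho=F(\psi,\beta):=\int_0^\beta\Upsilon'(\psi+\varepsilon\beta^2-\varepsilon z^2)\,dz.
\end{equation}
From now on $\psi$ is the bulk value (\ref{bulk}) at $r=a$. For $\varepsilon=1$ this is the junction condition of \cite{CEGG,BCHM,BCHMV,SYC}.

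We assume $\rho>0$ and $\rho+p>0$. Conservation of energy on the brane reads
\begin{equation}\label{cons}
\dot\varrho=-\tfrac12\kappa_n^2H(\rho+p).
\end{equation}
By a \emph{fluid} we mean matter with $p=(\gamma-1)\rho$ and constant $\gamma>0$. Then
\begin{equation}\label{fluid}
\rho=\frac{\rho_0}{a^{(n-1)q}},\qquad q:=\frac{(n-2)\gamma}{n-1},
\end{equation}
and radiation has $q=1$.

The partial derivatives of $F$ are
\begin{equation}\label{UD}
U:=\partial_\psi F=\int_0^\beta\Upsilon''(H^2-\varepsilon z^2)\,dz,\qquad
D:=\partial_\beta F=\Upsilon'(\psi)+2\varepsilon\beta U.
\end{equation}
Note that $F$ is odd and $D$ is even in $\beta$. From (\ref{friedmann}),
\begin{equation}\label{drho}
d\varrho=D\,d\beta+U\,d\psi=\Upsilon'(\psi)\,d\beta+2HU\,dH.
\end{equation}
Multiplication by $2\varepsilon\beta$ gives $D\,d(H^2)=2\varepsilon\beta\,d\varrho+d\Upsilon(\psi)$, that is,
\begin{equation}\label{ray}
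2D\dot H=-\varepsilon\kappa_n^2\beta\,(\rho+p)-\frac{(n-1)m}{a^{n-1}}.
\end{equation}
As usual, this second Friedmann equation is also imposed where $H=0$.

We call a history \emph{regular} as long as $D\ne0$. As $D\to0$ at finite $a$, $H$ and $\rho$, the derivative $\dot H$ diverges, which is a sudden singularity, unless the right side of (\ref{ray}) also tends to zero. For $m=0$ it diverges even then, because $D=O(\beta^2)$ if $D$ vanishes at $\beta=0$. For $m\ne0$ there may be exceptional points at which both sides vanish. Equation (\ref{ray}) does not determine $\dot H$ there, and we count such points as singular.

\subsection{The Gauss--Bonnet limit}

Five-dimensional Gauss--Bonnet gravity has $\Upsilon=s+2\alpha s^2$ and $\lambda=\Lambda/6$. Squaring (\ref{friedmann}) gives
\begin{equation}
\frac{\kappa_5^4}{36}(\rho+\sigma)^2=\varepsilon(H^2-\psi)\Bigl[1+\frac{4\alpha}{3}(2H^2+\psi)\Bigr]^2.
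\end{equation}
This is the cubic curve of \cite{MSS}, whose mass parameter is $\mu=8m$. For $\varepsilon=-1$ and $\alpha>0$, the bouncing case $B>2A$ of that paper is
\begin{equation}\label{MSScond}
\Upsilon'(\psi)=1+4\alpha\psi<2.
\end{equation}

\section{Pictorial analysis in the $(H,\beta)$ plane}

We represent the brane by a point in the $(H,\beta)$ plane. By (\ref{friedmann}), $\psi$, $\varrho$ and $D$ are fixed functions on this plane, whatever the bulk mass. For $m=0$ the point moves on a curve of constant $\psi$, which is a hyperbola for $\varepsilon=1$ and a circle for $\varepsilon=-1$.

A bounce can lead to an ordinary universe only if the stage with $\dot H>0$ comes to an end. We therefore define a \emph{complete bounce} as a regular stretch of history, between two consecutive zeros of $\dot H$, on which $H$ increases through zero. The stretch $Q\to E\to Q$ of the bouncing solution in \cite{MSS} is of this kind.

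\subsection{Spacelike extra dimension ($\varepsilon=1$)}

For $m=0$, Eq.~(\ref{ray}) shows that $\dot H$ vanishes only at $\beta=0$, where $H^2=\psi+\beta^2$ is smallest. Hence there is no complete bounce, for any couplings.

Next let all $c_j\ge0$, $\Lambda>0$, $\sigma<0$ and $m\ge0$, take the positive root $\psi$, and let the matter be a fluid. Then $\beta U\ge0$ and $D\ge1$, so (\ref{friedmann}) has a unique regular solution $\beta(a)$ for all $a>0$. Since $H^2\ge\psi>0$, an expanding universe never turns round. It starts from a big bang, because $\beta$ grows as a power of $1/a$ when $a\to0$ (or $\psi$ does, if $m>0$). It ends in de~Sitter space, with $\beta\to\beta_\infty<0$. By (\ref{ray}), $-\dot H$ has the sign of
\begin{equation}
\Sigma(a):=\kappa_n^2\gamma\rho_0\,\beta(a)+(n-1)\,m\,a^{-(n-1)(1-q)}.
\end{equation}
This is positive while $\rho>|\sigma|$. Afterwards $\beta<0$, $|\varrho|$ increases and $\psi$ does not. As $|F|$ is increasing in $|\beta|$ and nondecreasing in $\psi$, the function $\beta(a)$ then strictly decreases. There are three possibilities.

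\begin{enumerate}
\item If $q<1$ or $m=0$, then $\Sigma$ changes sign exactly once. The universe enters a phantom-like stage, $\dot H>0$, and stays in it as it approaches de~Sitter space.
\item If $q=1$ and $m>0$, the same holds when $(n-1)m<\kappa_n^2\gamma\rho_0|\beta_\infty|$. Otherwise $\dot H<0$ at all times.
\item If $q>1$ and $m>0$, then $\dot H<0$ at late times.
\end{enumerate}

The phantom-like history was found in \cite{MSS} for $N=2$ and small bulk mass. For dust we see that it persists at all orders and for every $m\ge0$.

\subsection{Timelike extra dimension ($\varepsilon=-1$)}\label{sec:time}

Now $\psi=H^2+\beta^2$, and we use polar coordinates,
\begin{equation}
H=\sqrt\psi\,\cos\theta,\qquad \beta=\sqrt\psi\,\sin\theta.
\end{equation}
On the horizontal axis $\rho+\sigma=0$. On the vertical axis $H=0$ and $\varrho=\pm\varrho_E$, where
\begin{equation}\label{rhoE}
\varrho_E(\psi):=\int_0^{\sqrt\psi}\Upsilon'(z^2)\,dz=\sum_{j=1}^N\frac{j\,c_j}{2j-1}\,\psi^{j-1/2}.
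\end{equation}

Our main tool is the modified angle
\begin{equation}\label{Phi}
\Phi:=\theta+H\int_0^\beta g(H^2+z^2)\,dz,\qquad g(s):=\frac{\Upsilon'(s)-1}{s}.
\end{equation}
The function $g$ is smooth because $\Upsilon'(0)=1$. All dependence on the couplings is in the second term of (\ref{Phi}), which \emph{vanishes on both axes}.

To differentiate $\Phi$, we use $d\theta=(H\,d\beta-\beta\,dH)/\psi$ and the identity $g+2H^2g'=2\Upsilon''-\partial_z(zg)$, in which all functions are evaluated at $H^2+z^2$. In the coordinates $(H,\beta)$ this gives
\begin{equation}
\partial_\beta\Phi=\frac{H\,\Upsilon'(\psi)}{\psi},\qquad
\partial_H\Phi=2U-\frac{\beta\,\Upsilon'(\psi)}{\psi},
\end{equation}
or
\begin{equation}\label{dPhi}
d\Phi=\Upsilon'(\psi)\,d\theta+2U\,dH.
\end{equation}
Since $H\,d\theta=d\beta-\beta\,d\psi/(2\psi)$, comparison with (\ref{drho}) yields $H\,d\Phi=d\varrho-\beta\,d\Upsilon(\psi)/(2\psi)$. By (\ref{bulk}) and (\ref{cons}), every regular history therefore obeys
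\begin{equation}\label{Phidot}
\dot\Phi=-\frac{\kappa_n^2}{2}(\rho+p)+\frac{(n-1)\,m\,\beta}{2\psi\,a^{n-1}}
\end{equation}
away from the origin. Along a circle of constant $\psi$ we have $dH=-\beta\,d\theta$, so (\ref{dPhi}) becomes $d\Phi=D\,d\theta$. As $\Phi=\theta$ on the axes, \emph{the mean of $D$ is unity in every theory}:
\begin{equation}\label{mean}
\frac2\pi\int_0^{\pi/2}D\,d\theta=1.
\end{equation}

For the rest of this subsection $m=0$, and $\psi$ is any root of $\Upsilon(\psi)=\lambda$. The criterion for a bounce is as follows.

\medskip
\noindent\emph{A complete bounce requires $\sigma<0$, $\psi>0$, and $D>0$ on the whole circle $H^2+\beta^2=\psi$. For a fluid these conditions are also sufficient.}
\medskip

To prove necessity, note that $\beta=0$ at both ends of a complete bounce, by (\ref{ray}). There $\sigma=-\rho<0$ and $\psi=H^2>0$. In between, $H$ rises from $-\sqrt\psi$ to $\sqrt\psi$, so the point describes a half-circle on which $D\neq0$. Being even in $\beta$, $D$ has one sign on the whole circle, and by (\ref{mean}) this sign is positive. Equation (\ref{ray}) then shows that the half-circle is the upper one.

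Conversely, if $D>0$, the field equations for a fluid reduce to a smooth flow on the circle,
\begin{equation}\label{flow}
\dot\theta=-\frac{\kappa_n^2(\rho+p)}{2D},\qquad \rho=\frac{1}{\nu}F(\psi,\sqrt\psi\sin\theta)-\sigma.
\end{equation}
On the upper half-circle $\rho\ge|\sigma|$, so $\theta$ runs from $\pi$ to $0$ in finite time. This is a complete bounce, and the criterion is proved.

Equation (\ref{flow}) also gives the rest of the evolution of a fluid-filled brane with $\sigma<0$ that passes through $\beta=0$.
\begin{enumerate}
\item If $D>0$ and $\nu|\sigma|\le\varrho_E$, the point takes infinite time to reach $\rho=0$ in either direction. The bounce joins two de~Sitter stages, or two stages with $H\to0$ in the case of equality.
\item If $D>0$ and $\nu|\sigma|>\varrho_E$, the point circulates forever and the universe is cyclic.
\item If $D$ is positive at $\beta=0$ but has a zero on the circle, the contracting brane reaches the first zero in finite time and meets a sudden singularity.
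\end{enumerate}

The choice of bulk branch, which is an assumption in \cite{MSS}, now follows from the bounce. By linearity, the right side of (\ref{mean}) is $\Upsilon'(0)$ for an arbitrarily normalised $\Upsilon$. Applying this to the shifted function $\Upsilon(s+\cdot\,)$ gives the Abel inversion formula
\begin{equation}\label{abel}
\Upsilon'(s)=\frac2\pi\int_0^{\pi/2}D\bigl(\psi,\sqrt{\psi-s}\,\sin\theta\bigr)\,d\theta,\qquad 0\le s\le\psi.
\end{equation}
Thus $D>0$ implies $\Upsilon'>0$ on $[0,\psi]$. A complete bounce can occur only on the Einstein branch and only for $\Lambda>0$.

To make the criterion explicit, we show in the Appendix that
\begin{equation}\label{Dexp}
D=\sum_{j=1}^Nj\,c_j\psi^{j-1}d_{j-1}(\theta),\qquad
d_0=1,\quad (2i-1)\,d_i=2i\cos^2\!\theta\;d_{i-1}-1.
\end{equation}
Each $d_i$ has degree exactly $i$ in $\cos2\theta$, and for $i\ge1$ it has zero mean by (\ref{mean}). Therefore
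\begin{equation}\label{cospoly}
D=1+\sum_{l=1}^{N-1}b_l\cos2l\theta,
\end{equation}
and the map from $(c_2\psi,\dots,c_N\psi^{N-1})$ to $(b_1,\dots,b_{N-1})$ is a linear bijection. \emph{At given $\psi$, the bouncing theories of order at most $N$ correspond one-to-one to the positive cosine polynomials (\ref{cospoly}).} In particular, they form a bounded convex set.

For $N=2$ we have $D=1+4\alpha\psi\cos2\theta$, and we recover (\ref{MSScond}). For $N=3$, with $u=c_2\psi$ and $v=c_3\psi^2$,
\begin{equation}
D=1+2(u+v)\cos2\theta+v\cos4\theta.
\end{equation}
Minimising this quadratic in $\cos2\theta$ gives the bounce region
\begin{equation}
2|u+v|<1+v\quad(v\le\tfrac13),\qquad (u+v)^2<2v(1-v)\quad(v\ge\tfrac13).
\end{equation}
For example, $u=-v=3/4$ gives a bounce, although $4\alpha\psi=2u=3/2$ would be singular without the cubic term.

\subsection{Sum rules and bounds for the bouncing braneworld}\label{sec:sum}

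Consider a complete bounce with $m=0$ and arbitrary matter, and let the integrals below run over its duration. The angle $\Phi$ falls from $\pi$ to $0$, so (\ref{Phidot}) gives
\begin{equation}\label{sum1}
\kappa_n^2\int(\rho+p)\,d\tau=2\pi.
\end{equation}
Next, use (\ref{cons}) and integrate by parts, recalling that $\varrho=0$ at both ends:
\begin{equation}
\kappa_n^2\int(\rho+p)H^2d\tau=-2\int H\,d\varrho=2\int\varrho\,dH=2\iint\Upsilon'(H^2+z^2)\,dz\,dH.
\end{equation}
The last integral extends over the half-disc $H^2+z^2\le\psi$, $z\ge0$. In polar coordinates it equals $\pi\Upsilon(\psi)/2$. Hence
\begin{equation}\label{sum2}
\kappa_n^2\int(\rho+p)H^2\,d\tau=\pi\lambda.
\end{equation}
\emph{Neither sum rule involves the higher-curvature couplings, the tension or the equation of state.}

In Einstein gravity, where $D=1$, both rules are elementary, and $\theta$ plays the part of the holonomy angle of effective loop quantum cosmology \cite{LQC}. What is new is that they receive no corrections. They are different from the braneworld sum rules of \cite{GKL}, which are integrals over the extra dimension.

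The sum rules bound the density. By (\ref{cons}), $\kappa_n^2\int(\rho+p)|H|\,d\tau=4\varrho_E$. Since $|H|$ is not constant, the Cauchy--Schwarz inequality with weight $\rho+p$ is strict and gives $16\varrho_E^2<2\pi\cdot\pi\lambda$. Thus \emph{every complete bounce with $m=0$ satisfies}
\begin{equation}\label{bound}
\varrho_E^2<\frac{\pi^2}{8}\,\lambda,\qquad\text{that is,}\qquad
\rho_{\rm max}+\sigma<\frac{\pi}{\kappa_n^2}\sqrt{\frac{(n-2)\Lambda}{n-1}}.
\end{equation}
Einstein gravity has $\varrho_E^2=\lambda$. At fixed $\kappa_n$ and $\Lambda$, higher-curvature terms of any size and sign can therefore raise $\rho_{\rm max}+\sigma$ only by a factor smaller than $\pi/\sqrt8$. As a check, the Gauss--Bonnet brane has $\varrho_E^2/\lambda=(1+b_1/3)^2/(1+b_1/2)$ with $|b_1|<1$. This lies between $8/9$ and $32/27\approx1.185$, while $\pi^2/8\approx1.234$.

The constant in (\ref{bound}) is optimal. Take $D=(1-\delta)C_N\cos^{2N-2}\theta+\delta$, with $0<\delta<1$ and $C_N$ fixed by (\ref{mean}). This is a positive polynomial of the form (\ref{cospoly}), so it belongs to a bouncing theory. As $N\to\infty$ and $\delta\to0$, the weight $\kappa_n^2(\rho+p)\,d\tau=2D\,|d\theta|$ concentrates at $|H|=\sqrt\psi$. The ratio of the two sides of the Cauchy--Schwarz inequality then tends to one.

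At fixed order we can use two classical inequalities of Fej\'er \cite{Fejer}. If $T(\phi)=1+\sum_{l=1}^{N-1}b_l\cos l\phi$ is nonnegative, then $T(0)\le N$ and $|b_1|\le2\cos[\pi/(N+1)]$. Each bound is attained, the second with either sign of $b_1$. In our case $D=\Upsilon'(\psi)$ at $\theta=0$, the largest Hubble rate is $H_{\rm max}=\sqrt\psi$, and (\ref{sum2}) says that $\lambda/\psi=1+b_1/2$. Hence, \emph{for $N\ge2$, every complete bounce with $m=0$ satisfies}
\begin{equation}\label{fejer}
\Upsilon'(\psi)<N,\qquad \Bigl|\frac{\lambda}{H_{\rm max}^2}-1\Bigr|<\cos\frac{\pi}{N+1}.
\end{equation}
The inequalities are strict because $(D-\delta)/(1-\delta)$ is still nonnegative for small $\delta>0$. They are optimal because $(1-\delta)T+\delta$ belongs to a bouncing theory when $T$ is extremal. The first one extends (\ref{MSScond}) to order $N$. The second implies $H_{\rm max}^2>\lambda/2$ at all orders.

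Finally, any symmetric bounce law compatible with (\ref{sum1}) can be approximated as closely as we wish. Let $\varrho=f(\beta)$, $H^2=\psi-\beta^2$ be such a law, with $f$ odd and $f'$ continuous and positive on $|\beta|\le\sqrt\psi$. Equation (\ref{sum1}) says that $f'(\sqrt\psi\sin\theta)$ has unit mean. The Ces\`aro means of its Fourier series are then positive polynomials of the form (\ref{cospoly}), and they converge uniformly. They define bouncing theories of finite order whose functions $F$ tend to $f$ in $C^1$.

The derivations of the criterion and of (\ref{sum1})--(\ref{bound}) use only the smoothness of $\Upsilon$ on $[0,\psi]$, together with $\Upsilon(0)=0$ and $\Upsilon'(0)=1$. These results therefore also hold for resummed infinite towers such as those of \cite{BCHM,SYC}.

\subsection{Bouncing braneworld with a bulk mass}\label{sec:mass}

For $m\neq0$ the radius $\sqrt\psi$ varies along the history. Suppose a regular history passes through the upper half-plane from the negative to the positive $H$ axis. Then (\ref{Phidot}) gives, for arbitrary couplings,
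\begin{equation}
\kappa_n^2\int(\rho+p)\,d\tau=2\pi+(n-1)\,m\int\frac{\beta\,d\tau}{\psi\,a^{n-1}},
\end{equation}
so the excess over $2\pi$ has the sign of $m$.

To decide whether a bounce occurs, we now take all $c_j\ge0$, with $c_N>0$ and $N\ge2$. The Appendix proves two facts in this case. First, the region $D>0$ is \emph{star-shaped}: with any point it contains the segment joining that point to the origin. Second, $D\ge2-\Upsilon'(\psi)$. It follows that $D>0$ on a whole circle precisely when $\psi$ is below a critical value $\psi_c$. By the second fact and (\ref{fejer}),
\begin{equation}
2\le\Upsilon'(\psi_c)\le N.
\end{equation}
Thus the Gauss--Bonnet condition $\Upsilon'(\psi)<2$ remains sufficient at every order. On the vertical axis, (\ref{Dexp}) gives
\begin{equation}
D=1-\sum_{j=2}^N\frac{j\,c_j}{2j-3}\,\psi^{j-1},
\end{equation}
which has a single positive zero $\psi_E\ge\psi_c$.

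Let $\psi_0$ be the value of $\psi$ at $a=\infty$. We assume that the matter is a fluid and that
\begin{equation}\label{hyp}
0<\psi_0<\psi_c,\qquad -\varrho_E(\psi_0)\le\nu\sigma<0,\qquad q\ge1-\frac1{2N}.
\end{equation}
The first two conditions say that for $m=0$ the universe contracts from $a=\infty$ and completes a bounce. The third covers every fluid with $p\ge0$ in Lovelock gravity, and radiation or stiffer matter at any order.

If $m<0$, then $\psi<\psi_0$, so $D>0$ throughout. Also $\psi\ge0$ requires $a^{n-1}\ge|m|/\lambda$. No singularity can then occur. For $m>0$ we define
\begin{equation}\label{M}
M(\psi):=\bigl(\Upsilon(\psi)-\lambda\bigr)\left[\frac{\nu\rho_0}{\varrho_E(\psi)-\nu\sigma}\right]^{1/q},\qquad\psi\ge\psi_0,
\end{equation}
and we have the following result.

\medskip
\noindent\emph{Under (\ref{hyp}), there is a finite critical mass $m_c$ such that a brane with $m>0$ contracting from $a=\infty$ reaches a regular bounce if and only if $m<m_c$. Moreover,}
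\begin{equation}\label{mc}
M(\psi_c)\le m_c\le M(\psi_E).
\end{equation}

The proof has three steps.

\begin{enumerate}
\item \emph{Location of the turning point.} During contraction $\psi$ increases from $\psi_0$. By (\ref{bulk}) and (\ref{fluid}), the history is the continuous solution $\beta_m(\psi)$ of
\begin{equation}\label{hist}
F(\psi,\beta)=\varrho_m(\psi):=\nu\sigma+\nu\rho_0\left[\frac{\Upsilon(\psi)-\lambda}{m}\right]^q.
\end{equation}
For $\psi>\psi_0$ we have $\varrho_m>\nu\sigma\ge-\varrho_E(\psi)$. So $H$ can vanish only where $\varrho_m=\varrho_E$, that is, where $M(\psi)=m$. Now (\ref{rhoE}) gives $2\sqrt\psi\,\varrho_E\ge2N\Upsilon/(2N-1)$, and hence, by (\ref{hyp}),
\begin{equation}\label{Delta}
\Delta:=2q\sqrt\psi\,(\varrho_E-\nu\sigma)-(\Upsilon-\lambda)>0.
\end{equation}
Since $d\varrho_E/d\psi=\Upsilon'/(2\sqrt\psi)$, the derivative of $M$ has the sign of $\Delta$. Thus $M$ increases strictly from $M(\psi_0)=0$, and $M(\psi)=m$ has at most one root $\psi_*$. At such a turning point (\ref{ray}) reads $2D\dot H=(n-1)\Delta$. It is therefore a bounce if it is reached with $D>0$.

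\item \emph{Small and large masses.} If $m<M(\psi_c)$, then $\psi_*<\psi_c$. For each $\psi\le\psi_*$, the function $F(\psi,\cdot)$ maps $[-\sqrt\psi,\sqrt\psi]$ onto $[-\varrho_E,\varrho_E]$ with positive derivative. So (\ref{hist}) has a regular solution up to $\psi_*$, and the brane bounces. On the other hand, a regular history keeps its initial sign $D>0$. A bounce thus requires $\psi_*<\psi_E$, or $m<M(\psi_E)$.

\item \emph{The bouncing masses form an interval.} Suppose that the history of mass $m$ bounces, and consider the region
\[
{\cal R}=\bigl\{\psi_0\le\psi\le\psi_*,\ \ \beta_m(\psi)\le\beta\le\sqrt\psi\bigr\}.
\]
Because $\beta_m(\psi_*)=\sqrt{\psi_*}$, the outward ray from any point of ${\cal R}$ meets the history, where $D>0$. The star-shaped property gives $D>0$ on all of ${\cal R}$. For $0<m'<m$ we have $\varrho_{m'}\ge\varrho_m$, so the history of mass $m'$ stays in ${\cal R}$ until it bounces. Slightly larger masses also bounce, by the implicit function theorem applied to (\ref{hist}) along the compact arc $\beta_m$. The bouncing masses therefore form an interval $(0,m_c)$, and step 2 gives (\ref{mc}).
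\end{enumerate}

In Einstein gravity $D=1$, and $M$ is unbounded for $q>1/2$, so the brane bounces for every $m>0$. Under (\ref{hyp}), an arbitrarily small positive higher-curvature coupling makes the allowed range of masses finite.

For the five-dimensional Gauss--Bonnet brane, $\psi_c=\psi_E=1/(4\alpha)$, and the two sides of (\ref{mc}) coincide. In terms of $\mu=8m$, and for $\gamma\ge1$,
\begin{equation}\label{muc}
\mu_c=\left(\frac3\alpha-\frac{4\Lambda}{3}\right)
\left(\frac{\kappa_5^2\rho_0\sqrt\alpha}{4+\kappa_5^2|\sigma|\sqrt\alpha}\right)^{4/(3\gamma)}.
\end{equation}

Here we can also determine the fate of a brane with $\mu\ge\mu_c$. Put
\begin{equation}
W:=\Upsilon'(\psi)=\sqrt{1+\tfrac43\alpha\Lambda+\alpha\mu/a^4},
\end{equation}
so that $F=\beta(W-\tfrac83\alpha\beta^2)$ and $D=W-8\alpha\beta^2$. The contraction is regular while $W<2$. After that it stays regular until $\varrho$ reaches the value $\varrho_S=W^{3/2}/(3\sqrt{2\alpha})$ at which $D=0$. At such a point $2\beta\varrho=W^2/(6\alpha)>\tfrac43\Upsilon$. Since $q\ge3/4$, the right side of (\ref{ray}) is then positive and $\dot H$ diverges. Now
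\begin{equation}
\frac{\varrho}{\varrho_S}=\kappa_5^2\sqrt{\frac\alpha2}\;
\frac{\rho_0\,a^{3(1-\gamma)}-|\sigma|a^3}{\bigl[\alpha\mu+(1+\tfrac43\alpha\Lambda)a^4\bigr]^{3/4}}.
\end{equation}
Once positive, this ratio increases strictly during contraction. Its limit as $a\to0$ is infinite for $\gamma>1$. For dust the limit is $(\mu_b/\mu)^{3/4}$, where
\begin{equation}
\mu_b:=\left(\frac{\kappa_5^8\rho_0^4}{4\alpha}\right)^{1/3}>\frac43\,\mu_c.
\end{equation}
The outcome of the contraction is therefore one of the following.
\begin{enumerate}
\item For $0\le\mu<\mu_c$ the universe bounces.
\item For $\gamma>1$ and $\mu\ge\mu_c$, or for dust with $\mu_c\le\mu<\mu_b$, it ends in a sudden singularity.
\item For dust with $\mu\ge\mu_b$ it ends in a big crunch. Indeed $D>0$ gives $H^2>(W-2)/(8\alpha)$, so $a=0$ is reached in finite time.
\end{enumerate}
The time reverse of the last case is a big bang, which is absent from the timelike scenarios listed in \cite{MSS}.

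\section{Discussion}

With a timelike extra dimension, the junction condition of any Lovelock or quasi-topological theory is the evolution law (\ref{Phidot}) for an angle. The higher-curvature couplings change the rate at which the brane turns in the $(H,\beta)$ plane, but they leave the total angle unchanged. This has led to the following extensions of the results of \cite{MSS}.

\begin{enumerate}
\item At zero bulk mass, the theories of order $N$ with a complete bounce correspond exactly to the positive cosine polynomials (\ref{cospoly}). They obey the optimal bounds (\ref{fejer}).

\item Every such bounce satisfies the sum rules (\ref{sum1}) and (\ref{sum2}), so its history determines $\kappa_n$ and $\Lambda$ without any knowledge of the other couplings. Its density obeys the optimal bound (\ref{bound}).

\item For nonnegative couplings and under (\ref{hyp}), the bounce is lost at a finite bulk mass. For the Gauss--Bonnet brane this mass is (\ref{muc}), and the outcome of the contraction is known for every $\mu\ge0$.

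\item With a spacelike extra dimension, nonnegative couplings and matter softer than radiation, the phantom-like history exists at every order and for every $m\ge0$.
\end{enumerate}

These results concern homogeneous, spatially flat, mirror-symmetric branes. For $N\ge3$ we have bracketed the critical mass but have not found it in closed form. We have not studied perturbations, and in particular we do not address the tachyonic Kaluza--Klein modes that can accompany a timelike extra dimension \cite{SS}.

\section{Appendix}

Here we derive (\ref{Dexp}) and the two facts used in Sec.~\ref{sec:mass}. Let $\varepsilon=-1$. By evenness we may take $\beta\ge0$. Put $J_i:=\int_0^\beta(H^2+z^2)^i\,dz$. According to (\ref{UD}), a term $s^i$ in $\Upsilon'(s)$ contributes $\psi^id_i$ to $D$, where $d_0=1$ and
\begin{equation}\label{di}
\psi^i(1-d_i)=2i\beta J_{i-1},\qquad i\ge1.
\end{equation}
Integration by parts gives
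\begin{equation}
(2i-1)J_{i-1}=\beta\psi^{i-1}+2(i-1)H^2J_{i-2},
\end{equation}
the last term being absent for $i=1$. Multiplying by $2i\beta/\psi^i$ and using (\ref{di}), we find
\begin{equation}
(2i-1)(1-d_i)=2i\sin^2\theta+2i\cos^2\theta\,(1-d_{i-1}),
\end{equation}
which is the recurrence in (\ref{Dexp}).

The recurrence shows that $d_{i-1}\le0$ implies $d_i<0$. Let all $c_j\ge0$ and fix $\theta$. Then the coefficients of $D$, regarded as a polynomial in $\psi$, start with $1$ and change sign at most once. By Descartes' rule of signs, $D$ has at most one positive zero on each ray, and this zero is simple. Hence the region $D>0$ is star-shaped.

Finally, $z^2\le\beta z$ for $0\le z\le\beta$, so
\begin{equation}
2i\beta J_{i-1}\le2i\beta\int_0^\beta(H^2+\beta z)^{i-1}dz=2(\psi^i-H^{2i})\le2\psi^i.
\end{equation}
By (\ref{di}), $d_i\ge-1$. For $c_j\ge0$ this gives
\begin{equation}
D\ge1-\sum_{j=2}^Nj\,c_j\psi^{j-1}=2-\Upsilon'(\psi).
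\end{equation}

\end{document}
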